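\documentclass[11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\defn[1]{\emph{#1}}
\newcommand\cT{\mathcal T}\newcommand\cF{\mathcal F}\newcommand\cZ{\mathcal Z}
\newcommand\cK{\mathcal K}\newcommand\cM{\mathcal M}\newcommand\cG{\mathcal G}
\newcommand\cY{\mathcal Y}\newcommand\cU{\mathcal U}
\newcommand\hb{\bar h}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gen}{Gen}\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\md}{mod}
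\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ptors}{ptors}\DeclareMathOperator{\bal}{bal}
\DeclareMathOperator{\Tam}{Tam}\DeclareMathOperator{\sTam}{sTam}
\DeclareMathOperator{\esTam}{esTam}

\title[$\tau$-tilting theory without rigidity]{$\tau$-tilting theory without rigidity\\ and the slow Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend $\tau$-tilting theory from torsion pairs to pretorsion theories, over any finite-dimensional algebra with $n$ simple modules. Every module $M$ has at most $n+z$ non-isomorphic indecomposable summands, where $z$ is the number of indecomposables generated by $M$ and cogenerated by $\tau M$. The basic two-term complexes attaining the corresponding bound are in bijection with the functorially finite pretorsion theories having finitely many indecomposable trivial objects. The case $z=0$ is the theorem of Adachi, Iyama and Reiten.

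We also prove that pretorsion theories form a complete lattice, extend Smal\o's symmetry theorem to them, and describe cover relations. For the equioriented quiver of type $A$, we recover the slow and extra slow Tamari lattices of Corteel, Jang and Rognerud, and the pretorsion theories are counted by the Genocchi numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \defn{Tamari lattice} is the lattice of torsion pairs of an equioriented quiver of type $A$. This description places it in a theory that applies to every finite-dimensional algebra. Torsion pairs form a semidistributive lattice \cite{DIRRT}, and the functorially finite ones are classified by support $\tau$-tilting modules, or equivalently by two-term silting complexes \cite{AIR}.

Corteel, Jang and Rognerud \cite{CJR} recently studied two larger lattices, the \defn{slow Tamari lattice} $\sTam_n$, which goes back to \cite{CMRS}, and the \defn{extra slow Tamari lattice} $\esTam_n$. These are defined on tableaux that encode faithfully balanced modules, and their properties are strikingly close to those of lattices of torsion pairs. However, the modules involved are not rigid, and the pairs of subcategories that they define are not orthogonal. This raises two questions. What takes the place of torsion pairs? Does $\tau$-tilting theory survive, for an arbitrary algebra, when rigidity is dropped? This article answers both.

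The answer to the first question is a notion from category theory. A \defn{pretorsion theory}, in the sense of Facchini, Finocchiaro and Gran \cite{FF,FFG}, is a pair $(\cT,\cF)$ satisfying the axioms of a torsion pair, with the zero object replaced by the class $\cZ=\cT\cap\cF$ of \defn{trivial objects}. Campanini and Fedele \cite{CF} built examples in module categories out of torsion pairs. Campanini, Fedele and Y\i ld\i r\i m \cite{CFY} studied the lattice formed by the classes $\cT$ alone, and listed the pretorsion theories of the quiver $A_2$. To our knowledge, no analogue of the classification of \cite{AIR} was known. Other extensions of $\tau$-tilting theory change the exact structure \cite{MM} or allow modules of infinite length \cite{Schlegel}, but they keep a rigidity condition.

Let $A$ be a finite-dimensional algebra with $n$ simple modules, and let $\cK$ be the homotopy category of two-term complexes $P=(P^{-1}\to P^0)$ of finitely generated projective modules. With $\nu$ the Nakayama functor, we set
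\[
 \cT_P=\Gen H^0(P),\qquad \cF_P=\Cogen H^{-1}(\nu P),\qquad \cZ_P=\cT_P\cap\cF_P .
\]
If $P$ is the minimal presentation of a module $M$, then $\cT_P=\Gen M$ and $\cF_P=\Cogen\tau M$. So $\cZ_P=0$ exactly when $M$ is $\tau$-rigid. We write $|\mathcal C|$ for the number of indecomposables of a category $\mathcal C$ up to isomorphism, and $|P|=|\add P|$. Our main result is the following.

\begin{theorem}[Theorems~\ref{thm:saturated} and~\ref{thm:covers}]\label{thm:main}
Let $P\in\cK$ be such that $|\cZ_P|$ is finite.
\begin{enumerate}
\item We have $|P|\le n+|\cZ_P|$. We call $P$ \defn{saturated} if equality holds.
\item The complex $P$ is a summand of a saturated complex $P'$ with $\cZ_{P'}=\cZ_P$.
\item The map $P\mapsto(\cT_P,\cF_P)$ is a bijection from basic saturated complexes to functorially finite pretorsion theories with finitely many indecomposable trivial objects.
\item Two such theories form a cover relation if and only if one of the two complexes is obtained from the other by adding one indecomposable summand.
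\end{enumerate}
\end{theorem}

In particular, every module satisfies
\[
 |M|\le n+|\Gen M\cap\Cogen\tau M|.
\]
For $\cZ_P=0$, statement (1) is Skowro\'nski's lemma \cite{Sk}, and (2) and (3) are the completion theorem and the main bijection of \cite{AIR}. Our proofs do not use these special cases. If $A$ is representation-finite, the theorem classifies all pretorsion theories and gives their Hasse diagram.

The next result needs no finiteness assumption on $\cZ_P$. A module $M$ is faithfully balanced when its left $\add M$-approximation $A\to M_0$ is injective and the cokernel embeds in an object of $\add M$; see \cite{CMRS}. We call a complex \defn{balanced} when it satisfies the same condition in $\cK$ (Definition~\ref{def:balanced}).

\begin{theorem}[Theorems~\ref{thm:balanced} and~\ref{thm:smalo}]
\leavevmode
\begin{enumerate}
\item The pair $(\cT_P,\cF_P)$ is a pretorsion theory if and only if $P$ is balanced.
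\item Let $(\cT,\cF)$ be a pretorsion theory. If two of $\cT$, $\cF$ and $\cT\cap\cF$ are functorially finite, then so is the third, and $(\cT,\cF)=(\cT_P,\cF_P)$ for a balanced complex $P$.
\end{enumerate}
\end{theorem}

For torsion pairs, the first half of (2) is Smal\o's symmetry theorem \cite{Smalo}.

We order pretorsion theories by inclusion of the classes $\cT$ and reverse inclusion of the classes $\cF$. This mirrors the comparison of column spaces and row spaces in \cite{CJR}.

\begin{theorem}[Theorems~\ref{thm:lattice}, \ref{thm:bal} and~\ref{thm:sd}]
\leavevmode
\begin{enumerate}
\item The pretorsion theories form a complete lattice $\ptors A$.
\item Those with a fixed class of trivial objects form a completely semidistributive sublattice.
\item Over an algebraically closed field, $\ptors A$ is semidistributive if and only if $A$ is a Nakayama algebra.
\item If $A$ is representation-finite, the basic balanced complexes form a lattice $\bal A$, of which $\ptors A$ is a quotient.
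\end{enumerate}
\end{theorem}

Statement (3) marks a limit of the analogy: the semidistributivity found in \cite{CJR} does not pass to the whole lattice for a general algebra. Finally, we identify the lattices of \cite{CJR}.

\begin{theorem}[Theorem~\ref{thm:typeA}]
Let $A$ be the path algebra of the equioriented quiver $A_n$. Then $\bal A\cong\esTam_{n+1}$, and $\sTam_{n+1}$ is the poset of pretorsion theories with no simple trivial object. The number of all pretorsion theories is the Genocchi number $G_{2n+4}$.
\end{theorem}

Table~\ref{tab} gives the resulting dictionary.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
any algebra & type $A_n$, tableaux of size $n+1$ & number\\
\midrule
torsion pairs & binary tableaux, $\Tam_{n+1}$ & $2,5,14,\dots$\\
theories with no simple trivial object & small tableaux, $\sTam_{n+1}$ & $2,6,24,\dots$\\
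all pretorsion theories & configurations of arrows & $3,17,155,\dots$\\
balanced complexes & fb-tableaux, $\esTam_{n+1}$ & $3,21,315,\dots$\\
\bottomrule
\end{tabular}
\medskip
\caption{Four levels of the theory, with their sizes for $n=1,2,3$.}\label{tab}
\end{table}

Section~\ref{sec:lattice} constructs the lattice of pretorsion theories, and Section~\ref{sec:balanced} relates it to balanced complexes. We count summands in Section~\ref{sec:count} and deduce the cover relations in Section~\ref{sec:covers}. Section~\ref{sec:sd} deals with semidistributivity, and Section~\ref{sec:typeA} returns to tableaux.

\section{A lattice of pretorsion theories}\label{sec:lattice}

Throughout, $A$ is a finite-dimensional algebra over a field, $\md A$ is the category of finite-dimensional modules, $D$ is the standard duality, and $\hom=\dim\Hom$. Subcategories are full and closed under isomorphisms, finite sums and summands. We write $\Gen\mathcal C$ for the quotients, and $\Cogen\mathcal C$ for the submodules, of finite sums of objects of $\mathcal C$.

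\subsection{A poset of pretorsion theories}

\begin{definition}[\cite{FF,FFG}]
Let $\cT$ and $\cF$ be subcategories of $\md A$, and let $\cZ=\cT\cap\cF$. A morphism is \defn{trivial} if it factors through an object of $\cZ$. We define $\cZ$-kernels and $\cZ$-cokernels by the usual universal properties, with trivial morphisms in place of zero morphisms. The pair $(\cT,\cF)$ is a \defn{pretorsion theory} if
\begin{itemize}
\item every morphism from an object of $\cT$ to an object of $\cF$ is trivial;
\item every module $X$ fits in a sequence $T\to X\to F$ with $T\in\cT$ and $F\in\cF$, where the first map is a $\cZ$-kernel of the second and the second is a $\cZ$-cokernel of the first.
\end{itemize}
\end{definition}

In a pretorsion theory, $\cT$ is closed under quotients and $\cF$ is closed under submodules \cite[Section~2.1]{CFY}. For any two subcategories with these closure properties, let $tX$ be the largest submodule of $X$ in $\cT$, and let $fX=X/rX$ be the largest quotient of $X$ in $\cF$. Both $t$ and $r$ are subfunctors of the identity. We will use the following criterion constantly.

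\begin{lemma}\label{lem:criterion}
Let $\cT$ be closed under quotients and $\cF$ under submodules. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\cT,\cF)$ is a pretorsion theory.
\item[(b)] For all $X$, $fX\in\cT$ implies $X\in\cT$, and $tX\in\cF$ implies $X\in\cF$.
\item[(c)] For all $X$, the preimage of $t(fX)$ in $X$ is $tX$, and $r(tX)=rX$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first axiom always holds, since the image of a map from $\cT$ to $\cF$ lies in $\cZ$. It forces the maps in the second axiom to be the coreflection $tX\to X$ and the reflection $X\to fX$. A map with target $F\in\cF$ is trivial exactly when its image lies in $tF$. A map with source $T\in\cT$ is trivial exactly when it kills $rT$. So the $\cZ$-kernel of $X\to fX$ is the preimage of $t(fX)$, and the $\cZ$-cokernel of $tX\to X$ is $X/r(tX)$. Hence (a) and (c) are equivalent. Clearly (c) implies (b).

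Assume (b). Put $R=r(tX)\subseteq rX$ and $Y=X/R$, and write $tY=K/R$, so that $K\supseteq tX$. As $R\subseteq rK$, the module $fK$ is a quotient of $K/R$ and lies in $\cT$. Thus $K\in\cT$ and $K=tX$. Now $tY=tX/R\in\cF$, so $Y\in\cF$. This gives $R=rX$ and $Y=fX$, and (c) follows.
\end{proof}

In a pretorsion theory we therefore have $rX\subseteq tX$, and we put
\[
 zX=tX/rX=t(fX)=f(tX)\in\cZ .
\]
By (b), each of the two classes is determined by the other one and $\cZ$:
\begin{equation}\label{eq:determined}
 \cT=\{X : fX\in\cZ\},\qquad \cF=\{X : tX\in\cZ\}.
\end{equation}
We let $\ptors A$ be the set of pretorsion theories, with $(\cT,\cF)\le(\cT',\cF')$ if $\cT\subseteq\cT'$ and $\cF\supseteq\cF'$. The map $(\cT,\cF)\mapsto(D\cF,D\cT)$ is an anti-isomorphism onto $\ptors A^{\mathrm{op}}$, so each statement below has a dual.

\subsection{Meets and joins}

\begin{theorem}\label{thm:lattice}
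The poset $\ptors A$ is a complete lattice. The join of a family $(\cT_i,\cF_i)$ is given by
\[
 \cF=\bigcap\cF_i,\qquad \cT=\{X : fX\in\cG\},\qquad\text{where }\cG=\Gen\bigcup\cT_i ,
\]
and its trivial class is $\cG\cap\cF$. Dually, the meet is given by $\cT=\bigcap\cT_i$ and $\cF=\{X : tX\in\Cogen\bigcup\cF_i\}$.
\end{theorem}
\begin{proof}
The functor $f$ is additive, idempotent and preserves epimorphisms. So $\cT$ is closed under quotients, contains $\cG$, and satisfies the first implication of Lemma~\ref{lem:criterion}(b). Moreover $\cT\cap\cF=\cG\cap\cF$. If $tX\in\cF$, then its submodule $t_iX$ lies in $\cF_i$, so $X\in\cF_i$ for all $i$. Hence $(\cT,\cF)$ is a pretorsion theory, and it is an upper bound of the family.

Let $(\cT',\cF')$ be another upper bound, so that $\cF'\subseteq\cF$ and $\cG\subseteq\cT'$. For $X\in\cT$, the module $f'X$ is a quotient of $fX\in\cT'$. Thus $X\in\cT'$.
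\end{proof}

\subsection{Sublattices}

Let $\ptors_\cZ A$ be the set of pretorsion theories with trivial class $\cZ$. Thus $\ptors_0A$ is the lattice of torsion pairs.

\begin{proposition}\label{prop:fibres}
The set $\ptors_\cZ A$ is nonempty if and only if $\cZ$ is closed under images. It is closed under nonempty joins and meets in $\ptors A$.
\end{proposition}
\begin{proof}
A trivial class is clearly closed under images. Conversely, if $\cZ$ is closed under images, then $\cZ=\cT_0\cap\cF_0$ for $\cT_0=\Gen\cZ$ and $\cF_0=\Cogen\cZ$. Put $\cT=\{X : f_0X\in\cT_0\}$, and then $\cF=\{X : tX\in\cF_0\}$. These classes are closed under quotients and under submodules respectively, and $\cT\cap\cF=\cT\cap\cF_0=\cZ$. If $tX\in\cF$, then $X\in\cF$, since $t$ is idempotent. If $fX\in\cT$, then its quotient $f_0X$ lies in $\cT\cap\cF_0=\cZ$, so $X\in\cT$. Hence $(\cT,\cF)\in\ptors_\cZ A$.

Now take a nonempty family in $\ptors_\cZ A$, and use the notation of Theorem~\ref{thm:lattice}. Clearly $\cZ\subseteq\cG\cap\cF$. A module $X\in\cG\cap\cF$ is a sum of submodules, each lying in some $\cT_i\cap\cF_i=\cZ$. So $X\in\Gen\cZ\cap\cF=\cZ$. Meets are dual.
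\end{proof}

\section{Balanced complexes}\label{sec:balanced}

\subsection{Two-term complexes}

For $P\in\cK$, write $hP=H^0(P)$ and $\hb P=H^{-1}(\nu P)$. We recall some standard facts; see \cite[Section~3]{AIR}. The category $\cK$ is Krull--Schmidt. Its indecomposables are the minimal presentations of the indecomposable modules $X$, for which $(h,\hb)=(X,\tau X)$, and the shifts $Q[1]$ of the indecomposable projectives, for which $(h,\hb)=(0,\nu Q)$. The functors $h$ and $\hb$ are full and dense. A morphism $Q\to P$ killed by $h$ factors through the canonical map $Q\to Q^{-1}[1]$. The duality $P\mapsto\Hom_A(P,A)[1]$ exchanges $h$ and $\hb$, up to $D$.

For a module $X$, put $E(P,X)=\Hom(P,X[1])$, computed in the derived category. The groups $\Hom(P,X[i])$ vanish for $i\ne0,1$, and there are natural isomorphisms
\begin{equation}\label{eq:serre}
 \Hom(P,X)\cong\Hom(hP,X),\qquad E(P,X)\cong D\Hom(X,\hb P).
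\end{equation}
In particular, for $\cF$ closed under submodules, the map $E(P,X)\to E(P,fX)$ is always onto, and
\begin{equation}\label{eq:inF}
 \hb P\in\cF\iff E(P,X)\to E(P,fX)\text{ is bijective for all }X .
\end{equation}

The cone $C$ of a morphism $u\colon Q\to P$ of $\cK$ lies in $\cK$ if and only if $\hb u$ is injective. Indeed, both conditions say that $H^{-2}(\nu C)=0$. We then call $u$ an \defn{inflation}, and we have exact sequences
\begin{equation}\label{eq:six}
 0\to\Hom(C,X)\to\Hom(P,X)\to\Hom(Q,X)\to E(C,X)\to E(P,X)\to E(Q,X)\to0 .
\end{equation}
Every morphism with source $A$ is an inflation, since $\hb A=0$.

\begin{definition}\label{def:balanced}
Let $P\in\cK$, and let $C$ be the cone of a left $\add P$-approximation $A\to P_0$. We call $P$ \defn{balanced} if there is an inflation from $C$ to an object of $\add P$. Equivalently, $\hb C\in\cF_P$.
\end{definition}

Another choice of approximation changes $C$ only by summands in $\add P$, so it does not affect the definition.

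\begin{theorem}\label{thm:balanced}
A complex $P$ is balanced if and only if $\theta_P=(\cT_P,\cF_P)$ is a pretorsion theory.
\end{theorem}
\begin{proof}
Let $t$, $r$ and $f$ refer to $\theta_P$. The image of $\Hom(P_0,X)\to\Hom(A,X)=X$ is $tX$, by the approximation property. So \eqref{eq:six} gives a natural exact sequence
\begin{equation}\label{eq:cone}
 0\to X/tX\to E(C,X)\to E(P_0,X)\to0 .
\end{equation}
Compare the sequences for $X$ and $fX$. The map between the right-hand terms is bijective by \eqref{eq:inF}. Hence, again by \eqref{eq:inF}, $P$ is balanced if and only if $X/tX\to fX/t(fX)$ is injective for all $X$. This is the first condition of Lemma~\ref{lem:criterion}(c).

It remains to show that, for the pair $\theta_P$, the first condition implies the second. We now have $rX\subseteq tX$, $t(fX)=tX/rX$ and $X/tX\cong fX/t(fX)$. Since $\Hom(P,tX)=\Hom(P,X)$, there is an exact sequence
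\[
 0\to\Hom(P,X/tX)\to E(P,tX)\to E(P,X)\to E(P,X/tX)\to0 .
\]
Map it to the same sequence for $fX$. The first, third and fourth maps are bijective, so $E(P,tX)\to E(P,tX/rX)$ is bijective. By \eqref{eq:serre}, every map $tX\to\hb P$ kills $rX$. The intersection of the kernels of these maps is $r(tX)$, so $rX\subseteq r(tX)$. The other inclusion always holds.
\end{proof}

\subsection{Functorially finite theories}

We recall two results of Auslander and Smal\o{} \cite{AS}. A subcategory $\cT$ closed under quotients is functorially finite if and only if $\cT=\Gen M$ for some module $M$. In this case, call an indecomposable $X\in\cT$ \defn{splitting projective} if every epimorphism from an object of $\cT$ onto $X$ splits. The splitting projectives generate $\cT$, and they are summands of every generator. \defn{Splitting injectives} are defined dually.

A pretorsion theory $\theta=(\cT,\cF)$ is \defn{functorially finite} if both $\cT$ and $\cF$ are. For any $\theta$, we put
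\[
 \cM(\theta)=\{P\in\cK : hP\in\cT\text{ and }\hb P\in\cF\}.
\]
The next lemma is the key step. It plays the part of Wakamatsu's lemma, which is not available here because $\cT$ need not be closed under extensions.

\begin{lemma}\label{lem:approx}
Let $\theta=(\cT,\cF)$ be a pretorsion theory with $\cT$ functorially finite, and let $Q\in\cK$ satisfy $\hb Q\in\cF$. There is a triangle
\[
 Q\xrightarrow{\,u\,}M_0\xrightarrow{\,p\,}M_1\to Q[1]
\]
with $M_0,M_1\in\cM(\theta)$, such that every morphism $Q\to P$ in $\cK$ with $hP\in\cT$ factors through $u$.
\end{lemma}
\begin{proof}
Lift a left $\cT$-approximation of $hQ$ to a morphism $Q\to P'$. Then $Q\to P'\oplus Q^{-1}[1]$ is a left approximation by the complexes $P$ with $hP\in\cT$. Let $u\colon Q\to M_0$ be its left minimal version. The inflation $Q\to Q^{-1}[1]$ factors through $u$, so $u$ is an inflation. Let $M_1$ be its cone. As $hM_1$ is a quotient of $hM_0$, it lies in $\cT$. We must show that $Y_0=\hb M_0$ and $Y_1=\hb M_1$ lie in $\cF$.

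The image of $\Hom(M_0,X)\to\Hom(Q,X)$ is $\Hom(Q,tX)$. Put $\Psi(X)=\Hom(Q,X)/\Hom(Q,tX)$. Then \eqref{eq:six} gives a natural exact sequence
\begin{equation}\label{eq:psi}
 0\to\Psi(X)\to E(M_1,X)\to E(M_0,X)\to E(Q,X)\to0 .
\end{equation}

We claim that $\Psi(X)\to\Psi(fX)$ is bijective. It is injective, because both spaces embed in $\Hom(Q,X/tX)$ and $X/tX\cong fX/t(fX)$. For surjectivity, let $\delta\colon\Hom(Q,fX)\to E(Q,rX)$ be the connecting map of $0\to rX\to X\to fX\to0$. Its restriction to $\Hom(Q,zX)$ is the connecting map of
\[
 0\to rX\to tX\to zX\to0 .
\]
Since $zX=f(tX)$ and $\hb Q\in\cF$, the map $E(Q,tX)\to E(Q,zX)$ is injective. So this restriction is already onto. Given $g\colon Q\to fX$, we can thus choose $g'\colon Q\to zX=t(fX)$ with $\delta g'=\delta g$. Then $g-g'$ lifts to $X$, which proves the claim.

Now map \eqref{eq:psi} to the same sequence for $fX$. The two outer maps are bijective, so the two inner maps have isomorphic kernels. Dualizing with \eqref{eq:serre}, we find that $v=\hb p$ induces bijections
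\begin{equation}\label{eq:stable}
 \Hom(X,Y_0)/\Hom(fX,Y_0)\longrightarrow\Hom(X,Y_1)/\Hom(fX,Y_1).
\end{equation}
Take $X=Y_1$. There is $w\colon Y_1\to Y_0$ such that $1-vw$ factors through $fY_1$. Write $w=\hb\tilde w$. As $(1-\tilde wp)u=u$ and $u$ is left minimal, $1-\tilde wp$ is invertible. Hence so are $1-p\tilde w$ and $1-vw$. This forces $rY_1=0$, that is, $Y_1\in\cF$. The target of \eqref{eq:stable} is then zero for all $X$. Taking $X=Y_0$ gives $Y_0\in\cF$.
\end{proof}

\begin{theorem}\label{thm:smalo}
Let $\theta=(\cT,\cF)$ be a pretorsion theory with trivial class $\cZ$. If two of $\cT$, $\cF$ and $\cZ$ are functorially finite, then all three are, and $\theta=\theta_P$ for some balanced complex $P$.
\end{theorem}
\begin{proof}
Suppose that $\cT$ and $\cF$ are functorially finite. If $X\to T$ is a left $\cT$-approximation, then $X\to fT$ is a left $\cZ$-approximation. Right approximations are dual, so $\cZ$ is functorially finite.

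By duality, it remains to treat the case where $\cT$ and $\cZ$ are functorially finite. Let $Z\to DA$ be a right $\cZ$-approximation. Every object of $\cZ$ embeds in a power of $DA$, hence in a power of $Z$. Apply Lemma~\ref{lem:approx} to $A$, and to a complex $Q$ with $\hb Q=Z$. We obtain a triangle $A\to M_0\to M_1\to A[1]$ and an inflation $Q\to M_0'$. Put $P=M_0\oplus M_1\oplus M_0'\in\cM(\theta)$.

Any epimorphism $A^a\to T$ with $T\in\cT$ factors through $hM_0^a$, so $\cT_P=\cT$. Since $Z$ embeds in $\hb M_0'$, we have $\cZ\subseteq\cF_P\subseteq\cF$. The map $A\to M_0$ is a left $\add P$-approximation whose cone lies in $\add P$, so $P$ is balanced. By Theorem~\ref{thm:balanced}, $(\cT,\cF_P)$ is a pretorsion theory, and its trivial class is $\cZ$. Now \eqref{eq:determined} gives $\cF=\cF_P$.
\end{proof}

\begin{remark}
The symmetry fails without a hypothesis on $\cZ$. Indeed, $(\cT,\md A)$ is a pretorsion theory for every $\cT$ closed under quotients, functorially finite or not.
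\end{remark}

\subsection{A lattice of balanced complexes}

Let $\theta=(\cT,\cF)$ be functorially finite. We call an indecomposable $X\in\cM(\theta)$ an \defn{arrow} of $\theta$ if $hX$ is a splitting projective of $\cT$ or $\hb X$ is a splitting injective of $\cF$. Otherwise we call it \defn{free}. Section~\ref{sec:typeA} will justify these names.

\begin{corollary}\label{cor:dots}
The basic complexes $P$ with $\theta_P=\theta$ are the sums of all the arrows of $\theta$ and of an arbitrary finite set of free objects.
\end{corollary}
\begin{proof}
An indecomposable of $\cK$ is determined by its image under $h$, or under $\hb$, when this image is nonzero. So if $\theta_P=\theta$, then $P\in\cM(\theta)$ and every arrow is a summand of $P$. Such a complex exists by Theorem~\ref{thm:smalo}, so every splitting projective and every splitting injective comes from an arrow. Hence any $P\in\cM(\theta)$ containing all the arrows satisfies $\theta_P=\theta$.
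\end{proof}

Let $\bal A$ be the set of basic balanced complexes. Following \cite{CJR}, we write $P\lhd P'$ if $\theta_P\le\theta_{P'}$ and every summand of $P$ that is free for both theories is a summand of $P'$. The next proof is an instance of Day's doubling of convex sets \cite{Day}.

\begin{theorem}\label{thm:bal}
If $A$ is representation-finite, then $(\bal A,\lhd)$ is a lattice, and $P\mapsto\theta_P$ is a surjective lattice homomorphism onto $\ptors A$.
\end{theorem}
\begin{proof}
Fix an indecomposable $X\in\cK$. The condition that $hX$ lies in $\cT$ and is not splitting projective is preserved when $\cT$ grows. The dual condition is preserved when $\cF$ grows. So if $X$ is free for $\theta$ and for $\theta''$, it is free for every $\theta'$ between them. This gives transitivity of $\lhd$. Antisymmetry follows from Corollary~\ref{cor:dots}.

Given $P_1$ and $P_2$, let $\theta=\theta_{P_1}\vee\theta_{P_2}$. Let $P$ be the sum of the arrows of $\theta$ and of those free objects of $\theta$ that are free summands of $P_1$ or of $P_2$. It follows from the definition of $\lhd$ that $P$ is the join of $P_1$ and $P_2$. Dually, the meet lies over $\theta_{P_1}\wedge\theta_{P_2}$, and omits exactly those free objects that are free and omitted in $P_1$ or in $P_2$.
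\end{proof}

\section{Counting summands}\label{sec:count}

For $P\in\cK$ and a module $X$, put
\[
 \langle P,X\rangle=\hom(P^0,X)-\hom(P^{-1},X)=\hom(hP,X)-\hom(X,\hb P).
\]
This number is additive on triangles in $P$, and depends only on the class $[X]$ in the Grothendieck group $K_0$ of $\md A$.

\begin{theorem}\label{thm:rank}
Let $\theta=(\cT,\cF)$ be a pretorsion theory whose trivial class $\cZ$ has finitely many indecomposables. Then
\[
 |\cM(\theta)|\le n+|\cZ|,
\]
with equality if and only if $\theta$ is functorially finite.
\end{theorem}
\begin{proof}
Write $\cM=\cM(\theta)$. Let $V=\mathbb Q^{\ind\cZ}\oplus(K_0\otimes\mathbb Q)$, a space of dimension $|\cZ|+n$. To $(\zeta,d)\in V$ we attach the function
\[
 \varphi_{\zeta,d}(P)=\hom(hP,\zeta)+\langle P,d\rangle
\]
on $\cK$, where $\hom$ is extended linearly. Restriction to the indecomposables of $\cM$ defines a linear map $\Phi\colon V\to\mathbb Q^{\ind\cM}$.

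We first prove the inequality. For $P\in\cM$ and any module $X$, we have $\hom(hP,X)=\hom(hP,tX)$ and $\hom(tX,\hb P)=\hom(zX,\hb P)$. Subtracting $\langle P,zX\rangle$ from $\langle P,tX\rangle$, we obtain
\begin{equation}\label{eq:key}
 \hom(hP,X)=\hom(hP,zX)+\langle P,rX\rangle .
\end{equation}
So the image of $\Phi$ contains all the functions $\hom(h-,X)$ and $\langle-,X\rangle$. By Auslander's theorem, a module $M$ is determined by the numbers $\hom(M,X)$; see \cite{Bo}. Hence a finite linear combination of indecomposables of $\cK$ on which all these functions vanish involves only shifted projectives. Pairing it with the simple modules shows that it is zero. The evaluations at the indecomposables of $\cM$ are thus linearly independent forms on $V$. It follows that $|\cM|\le\dim V$ and that $\Phi$ is onto. Equality holds if and only if $\Phi$ is injective.

Next, suppose that $\theta$ is functorially finite, and let $(\zeta,d)\in\ker\Phi$. For a triangle as in Lemma~\ref{lem:approx} and $Z\in\cZ\subseteq\cT$, the sequence
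\[
 0\to\Hom(M_1,Z)\to\Hom(M_0,Z)\to\Hom(Q,Z)\to0
\]
is exact. So $\varphi_{\zeta,d}(Q)=\varphi_{\zeta,d}(M_0)-\varphi_{\zeta,d}(M_1)=0$ whenever $\hb Q\in\cF$. Taking for $Q$ the projective modules gives $d=-[\zeta]$. Therefore $\varphi_{\zeta,d}(Q)=\hom(\zeta,\hb Q)$, and we conclude that
\begin{equation}\label{eq:vanish}
 \hom(\zeta,Y)=0\qquad\text{for all }Y\in\cZ .
\end{equation}
Let $Y\in\cZ$ be indecomposable. As $|\cZ|$ is finite, there is a map $Y'\to Y$ with $Y'\in\cZ$ such that $\Hom(Z,Y')\to\Hom(Z,Y)$ has image $\rad(Z,Y)$ for all $Z\in\cZ$. Let $Y''$ be the largest submodule of its kernel lying in $\cT$. Then $Y''\in\cZ$, and
\[
 0\to\Hom(Z,Y'')\to\Hom(Z,Y')\to\rad(Z,Y)\to0
\]
is exact. So for indecomposable $Z\in\cZ$, the number $\hom(Z,Y)-\hom(Z,Y')+\hom(Z,Y'')$ is nonzero exactly when $Z\cong Y$. By \eqref{eq:vanish}, the coefficient of $Y$ in $\zeta$ vanishes. Hence $\zeta=0$ and $d=0$, and $\Phi$ is injective.

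Finally, suppose that $\Phi$ is injective. Write $\cM=\add P$. Let $X\in\cT$, and let $X'\in\cT$ be the largest submodule of $X$ generated by $hP$. The functions $\hom(h-,X)$ and $\hom(h-,X')$ agree on $\cM$. By \eqref{eq:key}, we get $zX\cong zX'$ and $[rX]=[rX']$. Thus
\[
 \dim X=\dim zX+\dim rX=\dim X'.
\]
So $\cT=\Gen hP$, and $\theta$ is functorially finite by Theorem~\ref{thm:smalo}.
\end{proof}

To apply this to an arbitrary complex, we use a completion in the style of Bongartz.

\begin{lemma}\label{lem:completion}
Let $P\in\cK$, and let $C$ be as in Definition~\ref{def:balanced}. Then $P\oplus C$ is balanced and $\cZ_{P\oplus C}=\cZ_P$.
\end{lemma}
\begin{proof}
The map $hP_0\to hC$ is onto, so $\cT_{P\oplus C}=\cT_P$, and every map $A\to C$ lifts to $P_0$. Hence $A\to P_0$ is also a left $\add(P\oplus C)$-approximation, and $P\oplus C$ is balanced. For $T\in\cT_P$, \eqref{eq:cone} and \eqref{eq:serre} show that every map $T\to\hb C$ factors through $\hb P_0$. So if $T$ is cogenerated by $\hb P\oplus\hb C$, it is cogenerated by $\hb P$.
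\end{proof}

\begin{theorem}\label{thm:saturated}
Let $P\in\cK$ with $|\cZ_P|$ finite. Then $|P|\le n+|\cZ_P|$, and $P$ is a summand of a saturated complex $P'$ with $\cZ_{P'}=\cZ_P$. The map $P\mapsto\theta_P$ is a bijection from basic saturated complexes to functorially finite pretorsion theories with $|\cZ|$ finite. Its inverse sends $\theta$ to the sum of the indecomposables of $\cM(\theta)$.
\end{theorem}
\begin{proof}
Let $\theta$ be a functorially finite pretorsion theory with $|\cZ|$ finite, and let $P_\theta$ be the sum of the indecomposables of $\cM(\theta)$. By Corollary~\ref{cor:dots}, the pair attached to $P_\theta$ is $\theta$. By Theorem~\ref{thm:rank}, $P_\theta$ is saturated.

Now let $P$ be as in the statement, and put $\theta=\theta_{P\oplus C}$. By Lemma~\ref{lem:completion} and Theorem~\ref{thm:balanced}, this is a functorially finite pretorsion theory with trivial class $\cZ_P$. We have $P\in\cM(\theta)=\add P_\theta$. This gives the inequality, and we can take for $P'$ a power of $P_\theta$. If $P$ is basic and saturated, then $P\cong P_\theta$.
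\end{proof}

\section{Cover relations}\label{sec:covers}

\begin{theorem}\label{thm:covers}
Let $P$ and $P'$ be basic saturated complexes. One of $\theta_P$ and $\theta_{P'}$ covers the other in $\ptors A$ if and only if one of $P$ and $P'$ is the sum of the other and an indecomposable complex.
\end{theorem}
\begin{proof}
Write $\theta=(\cT,\cF)$ and $\theta'=(\cT',\cF')$ for the two theories, and $\cZ$ and $\cZ'$ for their trivial classes.

Suppose that $\theta'$ covers $\theta$. The pair $(\cT',\cF)$ satisfies Lemma~\ref{lem:criterion}(b), because $f'X$ is a quotient of $fX$ and $tX$ is a submodule of $t'X$. It lies between $\theta$ and $\theta'$, so $\cT=\cT'$ or $\cF=\cF'$. By duality we may assume that $\cF=\cF'$. Then $\cM(\theta)\subseteq\cM(\theta')$, and $\cZ\subsetneq\cZ'$ by \eqref{eq:determined}. By Theorem~\ref{thm:rank}, it suffices to show that $|\cZ'|=|\cZ|+1$.

The splitting projectives of $\Gen\cZ'$ lie in $\cZ'$. One of them, say $Y$, is not in $\cZ$, for otherwise $\cZ'\subseteq\Gen\cZ\cap\cF=\cZ$. Let $\cY\supseteq\cZ$ be the additive closure of the other indecomposables of $\cZ'$. Then $Y\notin\Gen\cY$. Put $\cT''=\{X : fX\in\Gen\cY\}$. We have $\cT\subseteq\cT''\subseteq\cT'$, and $(\cT'',\cF)$ satisfies Lemma~\ref{lem:criterion}(b). Its trivial class contains $\cY$ but not $Y$. So this theory is $\theta$, and $\cZ=\cY$.

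Conversely, suppose that $P'=P\oplus X$ with $X$ indecomposable. Then $\cT\subseteq\cT'$ and $\cF\subseteq\cF'$, and $\cZ'$ has exactly one indecomposable $Y$ outside $\cZ$. If $Y\notin\cF$, then $fY\in\cZ'\cap\cF=\cZ$, so $Y\in\cT$. By duality we may therefore assume that $Y\in\cF$, so that $\cZ'\subseteq\cF$. For $W\in\cF'$ we have $tW\in\cZ'\subseteq\cF$, and hence $W\in\cF$. Thus $\cF=\cF'$ and $\theta<\theta'$. A theory between them has second class $\cF$ and trivial class $\cZ$ or $\cZ'$. By \eqref{eq:determined}, it is $\theta$ or $\theta'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Semidistributivity}\label{sec:sd}

A complete lattice is \defn{completely semidistributive} if, for every nonempty family $(y_i)$ with $x\wedge y_i=w$ for all $i$, we have $x\wedge\bigvee y_i=w$, and dually. It is \defn{semidistributive} if this holds for finite families. The first part of the next proof adapts the argument for torsion classes in \cite{DIRRT}. The last part is related to the distributivity criterion of \cite{CFY}.

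\begin{theorem}\label{thm:sd}
\leavevmode
\begin{enumerate}
\item For every $\cZ$ closed under images, $\ptors_\cZ A$ is completely semidistributive.
\item If $A$ is a Nakayama algebra, then $\ptors A$ is semidistributive.
\item Over an algebraically closed field, the converse of \textup{(2)} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat (1) and (2) together, and by duality we only consider meets. Let $x\wedge y_i=w$ for all $i$, and put $y=\bigvee y_i$. Then $w\le x\wedge y$. We claim that $\cT_x\cap\cT_y=\cT_w$.

If not, choose $X$ of minimal length in $\cT_x\cap\cT_y$ outside $\cT_w$. It is indecomposable. For each $i$, it is not in $\cT_{y_i}$, but all its proper quotients are. Lemma~\ref{lem:criterion}(b) gives $X\in\cF_{y_i}$ for all $i$. So $X$ is a trivial object of $y$. In case (1), Proposition~\ref{prop:fibres} gives $X\in\cZ\subseteq\cT_w$, a contradiction. In case (2), Theorem~\ref{thm:lattice} gives $X\in\Gen\bigcup\cT_{y_i}$. As $X$ has a simple top, it lies in some $\cT_{y_i}$, again a contradiction. This proves the claim, and (1) follows from \eqref{eq:determined}.

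For (2), we must also show that $\cF_w\subseteq\cF_{x\wedge y}$. Let $X\in\cF_w$, and let $t$ refer to $\cT_w$. Then $tX\in\Cogen(\cF_x\cup\cF_{y_i})$ for all $i$. An indecomposable summand of $tX$ has a simple socle, so it lies in $\cF_x$ or in every $\cF_{y_i}$. Hence $tX\in\Cogen(\cF_x\cup\cF_y)$, as required.

For (3), suppose that $A$ is not Nakayama. Some vertex of its quiver is the source of two arrows or the target of two arrows. Up to duality, there is thus a module $X$ with simple socle $S$ and with $X/S=S_1\oplus S_2$ semisimple of length two. Let $L_i$ be the preimage of $S_i$. No other submodule of $X$ is isomorphic to $L_i$. This is clear if $S_1\not\cong S_2$. If $S_1\cong S_2$, distinct submodules of length two represent non-proportional classes in $\Ext^1(S_1,S)$, and the simple modules have only scalar endomorphisms.

Let $\cU_i$ consist of the modules all of whose maps to $X$ have image in $L_i$. This class is closed under quotients. It contains $L_i$, since a non-injective map $L_i\to X$ has image in $S$. Likewise, a non-invertible endomorphism of $X$ has image in $S$. So a map to $X$ from an object of $\Gen X$ is onto or has image in $S$. It follows that
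\[
 \Gen X\cap\cU_1=\Gen X\cap\cU_2\not\ni X,\qquad\text{whereas}\qquad X\in\Gen(\cU_1\cup\cU_2).
\]
By Theorem~\ref{thm:lattice}, the theories $(\Gen X,\md A)$, $(\cU_1,\md A)$ and $(\cU_2,\md A)$ violate semidistributivity.
\end{proof}

\section{The slow Tamari lattices}\label{sec:typeA}

We first recall the definitions of \cite{CJR}. The diagram of size $n+1$ consists of the cells $(i,j)$ with $1\le i\le j\le n+1$, and of the \defn{border cells} $(i+1,i)$ with $1\le i\le n$. Rows $i$ increase downward and columns $j$ increase leftward. The cell $(1,n+1)$ is the \defn{root}.

An \defn{fb-tableau} is a set of dots containing the root and the border cells, in which every dot other than the root has a dot above it or to its left. A cell is \defn{free} if there is a dot strictly above it and a dot strictly to its left. A tableau is \defn{small} if no free cell has a dot, and \defn{binary} if no cell is free. The \defn{column space} is the set of cells weakly below a dot, and the \defn{row space} is the set of cells weakly to the right of a dot.

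In $\esTam_{n+1}$, we have $T\lhd T'$ if the column space of $T$ is contained in that of $T'$, the row space of $T$ contains that of $T'$, and each dot of $T$ in a cell free for both tableaux is a dot of $T'$. The small tableaux form $\sTam_{n+1}$, and the binary ones form $\Tam_{n+1}$. The \defn{Genocchi numbers} are defined by $x\tan(x/2)=\sum_{m\ge1}G_{2m}x^{2m}/(2m)!$.

\begin{theorem}\label{thm:typeA}
Let $A$ be the path algebra of the equioriented quiver $A_n$.
\begin{enumerate}
\item The lattice $\bal A$ is isomorphic to $\esTam_{n+1}$.
\item The pretorsion theories with no simple trivial object form a poset isomorphic to $\sTam_{n+1}$. The torsion pairs correspond to the binary tableaux.
\item There are $G_{2n+4}$ pretorsion theories in $\md A$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $1\le i\le j\le n$, let $[i,j]$ be the uniserial module with socle $S_i$ and top $S_j$. Its nonzero quotients are the $[i',j]$ with $i'\ge i$, and its nonzero submodules are the $[i,j']$ with $j'\le j$. The indecomposable projectives are $P_j=[1,j]$. Put $P_0=P_{n+1}=0$. The indecomposables of $\cK$ are the complexes
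\[
 X_{i,j}=(P_{i-1}\to P_j),
\]
indexed by the cells $(i,j)$ other than the root and the border cells. We have $hX_{i,j}=[i,j]$ and $\hb X_{i,j}=[i-1,j-1]$, where a symbol with an index out of range means $0$.

Thus basic complexes $P$ correspond to sets of dots containing the root and the border. Place the module $[i,j]$ in the cell $(i+1,j)$. The modules then fill the cells outside the first row and the leftmost column, and the simple modules fill the border. A module lies in $\cT_P$ if and only if there is a dot strictly above its cell. It lies in $\cF_P$ if and only if there is a dot strictly to the left of its cell. In particular, the free cells are those of the modules in $\cZ_P$.

The first implication of Lemma~\ref{lem:criterion}(b) holds if and only if $\cF_P$ contains every indecomposable outside $\cT_P$ whose proper quotients all lie in $\cT_P$. Indeed, if such a module $X$ is not in $\cF_P$, then $fX\in\cT_P$. Conversely, if $X\notin\cT_P$ is indecomposable, its shortest quotient outside $\cT_P$ lies in $\cF_P$, so it is a quotient of $fX$, and $fX\notin\cT_P$.

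The modules in question occupy the topmost dots of the columns $j\le n$, whenever these dots are not in the first row. So the condition says that each such dot has a dot to its left, which is the definition of an fb-tableau. Dually, the second implication is equivalent to the same definition. By Theorem~\ref{thm:balanced}, basic balanced complexes correspond to fb-tableaux.

Inclusion of column spaces is inclusion of the classes $\cT_P$, and inclusion of row spaces is inclusion of the classes $\cF_P$. A module $[i,j]\in\cT_P$ is splitting projective unless $i\ge2$ and $[i-1,j]\in\cT_P$, and dually. Hence $X_{i,j}$ is a free object exactly when $[i-1,j]$ is a nonzero module in $\cZ_P$, that is, when the cell $(i,j)$ is free. Free border cells always carry dots, so they play no role in the order. This proves (1).

A tableau is small when $\cZ_P$ contains no simple module and $P$ has no free summand. It is binary when $\cZ_P=0$. So (2) follows from Corollary~\ref{cor:dots}.

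For (3), draw $\uparrow$ on the topmost dot of each column $j\le n$, and $\leftarrow$ on the leftmost dot of each row $i\ge2$. The theory $\theta_P$ is equivalent to the positions of these symbols. Erasing the first row and the leftmost column leaves a staircase with $n$ rows in which no symbol points at another one. This is an \defn{alternative tableau}. Conversely, start from an alternative tableau of this shape. Put a dot on each symbol, at the root, on the border, at the top of each column without $\uparrow$, and at the start of each row without $\leftarrow$. The result is an fb-tableau with the prescribed symbols. Alternative tableaux of this staircase shape are counted by the Genocchi numbers $3,17,155,\dots$ for $n=1,2,3,\dots$; see \cite{JV}.
\end{proof}

\begin{remark}
In this example, the saturated complexes are the fb-tableaux in which every free cell has a dot. For $n=2$, the category $\cK$ has five indecomposables. Among the $32$ basic complexes, $21$ are balanced and $17$ are saturated. The saturated ones with $|\cZ|=0,1,2,3$ number $5,7,4,1$ and have $2,3,4,5$ summands respectively, in agreement with Theorem~\ref{thm:main}.
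\end{remark}

\begin{thebibliography}{CMRS21}

\bibitem[AIR14]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[AS80]{AS} M.~Auslander and S.~O. Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra 66 (1980), 61--122.

\bibitem[Bon89]{Bo} K.~Bongartz, \emph{A generalization of a theorem of M.~Auslander}, Bull. London Math. Soc. 21 (1989), 255--256.

\bibitem[CF23]{CF} F.~Campanini and F.~Fedele, \emph{Building pretorsion theories from torsion theories}, arXiv:2310.00316.

\bibitem[CFY25]{CFY} F.~Campanini, F.~Fedele and E.~Y\i ld\i r\i m, \emph{Lattices of pretorsion classes}, arXiv:2511.19223.

\bibitem[CJR26]{CJR} S.~Corteel, J.~Jang and B.~Rognerud, \emph{The extra slow Tamari lattice}, arXiv:2605.20903.

\bibitem[CMRS21]{CMRS} W.~Crawley-Boevey, B.~Ma, B.~Rognerud and J.~Sauter, \emph{Combinatorics of faithfully balanced modules}, J. Combin. Theory Ser. A 182 (2021).

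\bibitem[Day92]{Day} A.~Day, \emph{Doubling constructions in lattice theory}, Canad. J. Math. 44 (1992), 252--269.

\bibitem[DIRRT23]{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[FF19]{FF} A.~Facchini and C.~Finocchiaro, \emph{Pretorsion theories, stable category and preordered sets}, arXiv:1902.06694.

\bibitem[FFG19]{FFG} A.~Facchini, C.~Finocchiaro and M.~Gran, \emph{Pretorsion theories in general categories}, arXiv:1908.03546.

\bibitem[JV10]{JV} M.~Josuat-Verg\`es, \emph{Generalized Dumont--Foata polynomials and alternative tableaux}, arXiv:1005.4007.

\bibitem[MM21]{MM} L.~Mart\'inez and O.~Mendoza, \emph{Relative torsion classes, relative tilting and relative silting modules}, arXiv:2103.09217.

\bibitem[Sch26]{Schlegel} K.~Schlegel, \emph{Infinite $\tau$-tilting theory}, arXiv:2606.23297.

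\bibitem[Sko94]{Sk} A.~Skowro\'nski, \emph{Regular Auslander--Reiten components containing directing modules}, Proc. Amer. Math. Soc. 120 (1994), 19--26.

\bibitem[Sma84]{Smalo} S.~O. Smal\o, \emph{Torsion theories and tilting modules}, Bull. London Math. Soc. 16 (1984), 518--522.

\end{thebibliography}

\end{document}
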